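\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}
\def\AA{{\mathbb A}}\def\FF{{\mathbb F}}\def\GG{{\mathbb G}}
\def\NN{{\mathbb N}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\cB{{\mathcal B}}\def\cG{{\mathcal G}}\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}
\def\one{{\mathbf 1}}\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title{Exponential sums: the constants in the Denef - Sperber bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers proved the conjectures of Denef and Sperber on nondegenerate
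exponential sums modulo $p^m$ for large $p$, with a constant depending on the
Newton polyhedron. We find the best constant. For the local sums every constant
larger than $1$ works, in any number of variables. For the local and for the
quasi-homogeneous global sums our bounds are asymptotically sharp for each $m$.
We also prove Igusa's form of the local bound with the constant
$30\cdot 10^{n-1}$, over every local field at which the reduction is
nondegenerate. For the global sums we obtain a constant depending only on the
number $n$ of variables and on the residue degree, and we show that the
dependence on the residue degree cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Large residue fields: the best constant}
Take $f$ and $g$ in $\ZZ[x_1,\ldots,x_n]$, without constant term and
nondegenerate with respect to their Newton polyhedra at the origin, with $f$
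quasi-homogeneous. Their global and local sums modulo $p^m$ are
$$
S_f(p^{-m})=\frac1{p^{mn}}\sum_{x\in(\ZZ/p^m\ZZ)^n}e^{2\pi i f(x)/p^m},\qquad
T_g(p^{-m})=\frac1{p^{mn}}\sum_{x\in(p\ZZ/p^m\ZZ)^n}e^{2\pi i g(x)/p^m}.
$$
Let the diagonal enter the Newton polyhedron at $(1/\sigma,\ldots,1/\sigma)$,
in the relative interior of a face of codimension $\kappa$. By Cluckers
\cite[Theorem 3.1]{C2}, both sums are bounded by
\begin{equation}\label{old}
c\,m^{\kappa-1}p^{-\sigma m}
\end{equation}
for large $p$, where $c$ depends on the polyhedron. This completed the work of
Denef and Sperber \cite{DS} and of \cite{C1}.

Later work has widened the class of polynomials. Castryck and Nguyen \cite{CN}
obtained (\ref{old}) for global sums without quasi-homogeneity when $m\geq2$.
Cluckers, Musta\c t\u a and Nguyen \cite{CMN} treated arbitrary polynomials
with the log canonical threshold as exponent. Nguyen and Yasuda \cite{NY}
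treated quasi-homogeneous isolated singularities under a condition on the
weights. In these results the constant depends on the polynomial, on its
polyhedron, or on its weights.

We stay with the polynomials of \cite{C2} and determine the constant. Theorem
\ref{mt1} says that, as $p\to\infty$ and uniformly in $m$,
\begin{align*}
|S_f(p^{-m})|&\leq(1+o(1))\,(m+1)^{\kappa-1}p^{-\sigma m}\qquad(m\geq1),\\
|T_g(p^{-m})|&\leq(1+o(1))\,(m-2)^{\kappa-1}p^{-\sigma m}\qquad(m\geq3).
\end{align*}
For every $\kappa$ there is a polynomial for which both are asymptotic
equalities for every such $m$.

\subsection{Local sums: all residue fields}
How large $p$ must be in these estimates depends on the polyhedron. If one
replaces $m^{\kappa-1}$ by the factor $m^{n-1}$ of Igusa's conjecture, this
last dependence disappears too. By Theorem \ref{mt2},
$$
|T_g(p^{-m})|\leq 30\,(10m)^{n-1}p^{-\sigma m}
$$
for every prime $p$ at which $g$ has nondegenerate reduction, however small $p$
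is compared with the degree of $g$. The same holds over all nonarchimedean local
fields, including those of positive characteristic.

\subsection{Global sums: bounds free of the degree}
For the Gauss sums, where $f=x^d$, a bound with a constant independent of $d$ is
known for all moduli \cite{Shp}. Theorem \ref{mt3} gives a bound modulo $p^m$
for all quasi-homogeneous $f$ with nondegenerate reduction, with a constant
depending only on $n$. Over other local fields the constant has to depend on the
residue degree as well.

\section{A short dictionary}

\subsection{From sums to integrals}
Let $K$ be a nonarchimedean local field with valuation ring $\cO$, maximal
ideal $\cM=\pi\cO$, and residue field $\FF_q$ of characteristic $p$. Let $\psi$
be an additive character of $K$ which is trivial on $\cO$ but not on
$\pi^{-1}\cO$. Throughout, $y\in K$ has order $-m<0$, so that $|y|=q^m$. Put
$$
S_f(y)=\int_{\cO^n}\psi(yf(x))|dx|,\qquad T_g(y)=\int_{\cM^n}\psi(yg(x))|dx|,
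$$
where $\cO^n$ has measure one. For $h\in\FF_q[x_1,\ldots,x_n]$ and a nontrivial
additive character $\varphi$ of $\FF_q$, put
$$
E(h)=q^{-n}\sum_{x\in\FF_q^n}\varphi(h(x)),\qquad
E^\times(h)=q^{-n}\sum_{x\in(\FF_q^\times)^n}\varphi(h(x)).
$$

\subsection{Newton polyhedra}\label{newton}
Write $e_i$ for the unit vectors, $\one=(1,\ldots,1)$, and $t_+=\max(t,0)$. For
$w\in\RR^n$ let $\nu(w)=\sum w_i$, and let $w_V$ be obtained from $w$ by setting
the coordinates outside $V\subset\{1,\ldots,n\}$ equal to zero.

Let $h\neq0$ be a polynomial over a field, with $h(0)=0$ and support $A$. Its
Newton polyhedron $\Delta_0(h)$ is the convex hull of $A+\RR_+^n$. For a face
$\tau$, the sum of the terms of $h$ with exponent in $\tau$ is $h_\tau$. For
$w\in\RR^n_+$ put $N(w)=\min_{a\in A}w\cdot a$. Let $\sigma=\sigma(h)$ be
maximal with $\one/\sigma\in\Delta_0(h)$, let $F_0$ be the smallest face
containing $\one/\sigma$, and let $\kappa$ be its codimension.

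Put $A_0=A\cap F_0$ and $J=\{i\mid F_0+e_i\not\subset F_0\}$. As $\one/\sigma$
lies in the relative interior of $F_0$, we can write
\begin{equation}\label{pack}
\one=\sum_{a\in A_0}\gamma_a\,a+\sum_{i\notin J}\eta_ie_i,\qquad
\gamma_a>0,\quad\eta_i>0,\quad\sum_{a\in A_0}\gamma_a=\sigma .
\end{equation}
A supporting hyperplane of $F_0$ gives $w^*\in\RR^n_+$, with support $J$, such
that $w^*\cdot a=1$ on $A_0$ and $w^*\cdot a>1$ on $A\setminus A_0$. It follows
that $\sigma$ is the minimum of $\nu$ on $\{w\in\RR_+^n\mid N(w)\geq1\}$, and
that it is attained on a polytope $W$ of dimension $\kappa-1$. In particular
$\sigma\leq n$, and $\sigma\leq n/2$ if $h$ has no linear term. If $N(z)\geq
t\geq 0$, this inequality survives when each $z_i$ is replaced by
$\min(z_i,t)$. Hence
\begin{equation}\label{trunc}
\nu(z)\geq\sigma t+\sum_i(z_i-t)_+\qquad\mbox{whenever }N(z)\geq t\geq 0 .
\end{equation}

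\subsection{Nondegenerate reduction}\label{fg}
Call $h$ \emph{nondegenerate} if, for each compact face $\tau$, the polynomial
$h_\tau$ has no critical point on the torus over the algebraic closure. Call $h$
\emph{quasi-homogeneous} if $u\cdot a=1$ on $A$ for some $u\in\QQ_{>0}^n$. If
$h$ is nondegenerate and $\tau$ is compact, then $h_\tau$ has both properties.

From now on $g\in\cO[x_1,\ldots,x_n]$ is nonzero, $g(0)=0$, and $g$ has
\emph{nondegenerate reduction}. By this we mean that $\bar g=g\bmod\cM$ is
nondegenerate and $\Delta_0(\bar g)=\Delta_0(g)$. The letter $f$ denotes such a
polynomial which is also quasi-homogeneous. A nondegenerate polynomial over a
number field has nondegenerate reduction as soon as $p$ is large, so this
includes the setting of \cite{C2}.

\section{The main results}

Let $K$, $\psi$, $y$, $f$ and $g$ be as above. In each inequality, $\sigma$ and
$\kappa$ refer to the polynomial on its left hand side.

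\begin{theorem}\label{mt1}
There are $C,\delta>0$, depending only on the Newton polyhedron, such that
\begin{align}
|S_f(y)|&\leq(1+Cq^{-\delta})\,(m+1)^{\kappa-1}|y|^{-\sigma}
&&\mbox{for }m\geq1,\label{a1}\\
|T_g(y)|&\leq(1+Cq^{-\delta})\,(m-2)^{\kappa-1}|y|^{-\sigma}
&&\mbox{for }m\geq3.\label{a2}
\end{align}
For $m\leq2$ one has $|T_g(y)|\leq|y|^{-\sigma}$.
\end{theorem}

So in \cite[Theorem 3.1]{C2} one may take any $c>1$ for the local sums and any
$c>2^{\kappa-1}$ for the global sums.

\begin{theorem}\label{mt2}
For all $K$, $g$ and $m\geq1$,
$$
|T_g(y)|\leq30\,(10m)^{n-1}|y|^{-\sigma}.
$$
\end{theorem}

\begin{theorem}\label{mt3}
There is $c_n$, depending only on $n$, such that for all $K$, $f$ and $m\geq1$,
$$
|S_f(y)|\leq c_n\,q^{\eps_p}\,m^{n-1}|y|^{-\sigma},\qquad \eps_p=2n\,p^{-1/n}.
$$
\end{theorem}

If $q=p^r$, then $q^{\eps_p}\leq e^{n^2r}$. For $K=\QQ_p$ and $K=\FF_p((t))$ the
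constant therefore depends on $n$ alone.

\subsection{Examples}
(a) Theorem \ref{mt1} is sharp. Let $p$ be odd and
$f=g=\sum_{i=1}^rx_i(s_i^2-t_i^2)$, in $3r$ variables. Then $\sigma=r$ and
$\kappa=r+1$. Integrating over the $x_i$ first, one finds
$$
S_f(y)=\Big(m+1-\frac mq\Big)^{r}|y|^{-r},\qquad
T_g(y)=\Big(m-2-\frac{m-3}q\Big)^{r}|y|^{-r}\quad(m\geq3).
$$
For $\kappa=1$ take $f=g=x^2$.

(b) In Theorem \ref{mt2} one cannot replace $m^{n-1}$ by $m^{\kappa-1}$, even at
the cost of a constant depending on $n$ and $K$. Let $g=x_1^ax_2^{a+1}$, so that
$\kappa=1$ and $\sigma=1/(a+1)$. For $m$ large, the $k$ with $N(k)\geq m$
contribute at least $a\,q^{-\sigma m-2}/4$ in Proposition \ref{DS}, as one sees
by taking $k_1\leq a$ and $k_2$ minimal. The other $k$ contribute at most
$2q^{1-\sigma m}$ in absolute value.

(c) Theorem \ref{mt2} fails for global sums, and the factor $q^{\eps_p}$ in
Theorem \ref{mt3} cannot be dropped. Let $q>p$ and $f=x_1^px_2-x_1x_2^{q/p}$.
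This $f$ is as in \ref{fg}, and $\sigma\geq1/p$. All values of $\bar f$ on
$\FF_q^2$ have trace zero over $\FF_p$. So $S_f(y)=1\geq q^{1/p}|y|^{-\sigma}$
for a suitable $y$ of order $-1$.

(d) No such results hold for the more general global sums of \cite{CN}. The
polynomial $x_1(x_2^d-1)$ has $\sigma=\kappa=1$, and its global sum is $dp^{-m}$
when $p\equiv1\bmod d$.

\subsection{}
We do not claim that the constants in Theorems \ref{mt2} and \ref{mt3} are
optimal. We do not know whether the factor $10^{n-1}$ is needed, or whether $c_n$
can be taken exponential in $n$. Our proof gives a much larger $c_n$.

\subsection{}
As in \cite{DS}, \cite{C1} and \cite{C2}, we split the integrals according to
the orders of the coordinates. We bound the resulting sums on tori through the
Hodge polygon of Adolphson and Sperber \cite{AS}, from whom we also take the idea
of deducing archimedean bounds from $p$-adic ones. This majorizes the integral by
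a sum over pairs of lattice points, one in the cone over a face and one in its
normal cone. For Theorem \ref{mt1} we classify the pairs of largest weight. For
Theorem \ref{mt2} we count all pairs by the parametrization that Minty
\cite{Minty} used for monotone relations. For Theorem \ref{mt3} we fix the
variables of very small weight, much as \cite{CN} does with those of weight zero,
and use a variant of an estimate of Katz \cite{Katz}.

\section{The Denef - Sperber decomposition of $S_f$ and $T_g$}

To treat both integrals together, we write $g$ for $f$ in the global case. Put
$\iota=0$ in the global case and $\iota=1$ in the local case. Let
$\cK=\ZZ_{\geq\iota}^n$ and $A=\Supp(g)$. The integral equals
$\sum_{k\in\cK}I(k)$, where
$$
I(k)=\int_{\ord x=k}\psi(yg(x))|dx| .
$$
For $k\in\cK$ let $\tau(k)$ be the convex hull of $\{a\in A\mid k\cdot
a=N(k)\}$. It is a compact face of $\Delta_0(g)$. In the global case one sees this
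by adding the weight vector of $f$ to $k$. The following is the computation of
\cite[Proposition 2.1]{DS} and \cite[Proposition 4.1]{C2}.

\begin{prop}\label{DS}
With $\varphi(\bar b)=\psi(y\pi^{m-1}b)$ for $b\in\cO$, one has
$$
q^{\nu(k)}I(k)=\begin{cases}(1-q^{-1})^n&\mbox{if }N(k)\geq m,\\
E^\times(\bar g_{\tau(k)})&\mbox{if }N(k)=m-1,\\
0&\mbox{if }N(k)\leq m-2.\end{cases}
$$
\end{prop}
\begin{proof}
Write $g(\pi^{k_1}x_1,\ldots,\pi^{k_n}x_n)=\pi^{N(k)}G(x)$. Then $G\in\cO[x]$
and $\bar G=\bar g_{\tau(k)}$, which gives the first two cases. If
$j=m-N(k)\geq2$, then $G(x+\pi^{j-1}v)\equiv G(x)+\pi^{j-1}v\cdot\nabla
G(x)\bmod\pi^j$ for $v\in\cO^n$. Since $\nabla\bar G$ has no zero on the torus,
the average over $v$ vanishes.
\end{proof}

\section{Estimates for finite field exponential sums on tori}

Let $\tau$ be a lattice polytope in $\RR^n_+$ lying in a hyperplane $u\cdot a=1$
with $u\in\QQ_{>0}^n$. Let $\cB(\tau)$ be the set of lattice points in the
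relative interior of the cone $\RR_+\tau$. For $\beta$ in this cone put
$\deg\beta=u\cdot\beta$, which does not depend on the choice of $u$. Let
$V(\tau)$ be the set of $i$ such that the $i$-th coordinate is not identically
zero on $\tau$. Every $\beta\in\cB(\tau)$ has support $V(\tau)$, so
$\beta\geq\one_{V(\tau)}$.

\begin{prop}\label{hodge}
Let $h\in\FF_q[x_1,\ldots,x_n]$ be nondegenerate and quasi-homogeneous, and let
$\tau$ be the convex hull of its support. Then
$$
|E^\times(h)|\leq\sum_{\beta\in\cB(\tau)}q^{-\deg\beta}
\leq\prod_{i\in V(\tau)}\frac{q^{-u_i}}{1-q^{-u_i}} .
$$
\end{prop}
\begin{proof}
The second inequality follows from the description of the support of $\beta$.
For the first, let $r=\dim\tau+1$. After an automorphism of $\GG_m^n$, we can view
$h$ as a Laurent polynomial in $r$ variables. Its Newton polytope at infinity is
the pyramid over $\tau$ with apex $0$. This has dimension $r$, and $h$ is
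nondegenerate with respect to it.

Define $\lambda_1,\ldots,\lambda_B$ by
$$
\sum_jt^{\lambda_j}=(1-t)^r\sum_{\beta\in\RR_+\tau\cap\ZZ^n}t^{\deg\beta}.
$$
By \cite[Section 3]{AS} (see also \cite[Section 1]{Wan}), the sum of
$\varphi(h)$ over $(\FF_q^\times)^r$ is $(-1)^r\sum_{j=1}^B\omega_j$, where the
$\omega_j$ are the reciprocal roots of a polynomial whose $q$-adic Newton polygon
lies on or above the polygon with slopes $\lambda_j$ and has the same endpoints.
In other words, $(\ord_q\omega_j)_j$ lies in the convex hull $P$ of the
permutations of $(\lambda_j)_j$. The complex conjugates $\bar\omega_j$ are the
reciprocal roots for $\bar\varphi$, so $(\ord_q\bar\omega_j)_j\in P$ as well.

By \cite{De}, $\omega_j\bar\omega_j=q^{2\theta_j}$ with $2\theta_j\in\ZZ$. Thus
$(\theta_j)_j$ is the midpoint of two points of $P$, and lies in $P$. (The
multiset of the $\theta_j$ depends only on $\tau$, by \cite{DL}, so this last
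fact is independent of the characteristic.) Convexity gives
$\sum|\omega_j|=\sum q^{\theta_j}\leq\sum q^{\lambda_j}$. Stanley's reciprocity
theorem for rational cones \cite{St} gives
$$
\sum_jt^{r-\lambda_j}=(1-t)^r\sum_{\beta\in\cB(\tau)}t^{\deg\beta}.
$$
Since $|E^\times(h)|\leq q^{-r}\sum|\omega_j|$, it remains to put $t=1/q$.
\end{proof}

We also recall a lemma of Castryck and Nguyen, valid over any field. Here
$\Crit(h)\subset\AA^n$ is the critical locus, and $\dim\emptyset=-\infty$.

\begin{lem}[{\cite[Section 2.5]{CN}}]\label{CN}
If $h$ is nondegenerate and quasi-homogeneous in $n$ variables, then
$\dim\Crit(h)\leq n-2\sigma(h)$.
\end{lem}

In \cite{CN} nondegeneracy is required on all faces. For quasi-homogeneous $h$
this follows from nondegeneracy on the compact ones.

\section{Bounds for lattice sums}

In this section $g$ has no linear term.

\subsection{Pairs and their excess}
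A \emph{pair} is either $(k,0)$ with $k\in\cK$ and $N(k)\geq m$, or $(k,\beta)$
with $k\in\cK$, $N(k)=m-1$ and $\beta\in\cB(\tau(k))$. Its \emph{excess} is
$\eps=\nu(k)+\deg\beta-\sigma m$. Propositions \ref{DS} and \ref{hodge} give
\begin{equation}\label{major}
|I(k)|\leq q^{-\sigma m}\sum_{\beta:\ (k,\beta)\text{ a pair}}q^{-\eps(k,\beta)}.
\end{equation}
For $\beta\neq0$, put $V=V(\tau(k))$, choose $u\in\QQ^n_{>0}$ with $u\cdot a=1$
on $\tau(k)$, and put $z=k+u_V$. For $\beta=0$ put $V=\emptyset$ and $z=k$. Each
$a\in A$ has either $k\cdot a\geq m$, or $k\cdot a=m-1$ and $u_V\cdot a=1$. Hence
\begin{equation}\label{excess}
N(z)\geq m,\qquad\eps=(\nu(z)-\sigma m)+u\cdot(\beta-\one_V),
\end{equation}
and both summands of $\eps$ are nonnegative. Call $k$ \emph{extremal} if it
belongs to a pair of excess zero.

Fix one $u$ for each compact face, and let $1/\delta$ be a common denominator of
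$\sigma$ and of all their coordinates. Then $u_i\geq\delta$ and
$\eps\in\delta\NN$.

\begin{lem}\label{tail}
The sum of $|I(k)|$ over all $k$ which are not extremal is at most
$Cq^{-\delta}m^{\kappa-1}q^{-\sigma m}$, with $C$ depending only on
$\Delta_0(g)$.
\end{lem}
\begin{proof}
Every $w\in\RR^n_+$ with $N(w)\geq1$ is at distance $O(\nu(w)-\sigma)$ from $W$.
To see this, write $w$ as a convex combination of vertices of $\{N\geq1\}$ plus a
vector in $\RR_+^n$. So, by (\ref{excess}), a pair of excess at most $t$ has $k$
at distance $O(1+t)$ from $mW$, and $\beta$ of size $O(1+t)$. There are
$O((1+t)^{2n}m^{\kappa-1})$ such pairs. Now sum (\ref{major}) over
$\eps=\delta,2\delta,\ldots$
\end{proof}

\subsection{Blocks}
Use the notation of \ref{newton} for $g$. Join two elements of $J$ if they lie in
the support of a common $a\in A_0$, and call the connected components $J_b$ of
this graph \emph{blocks}. The support of each $a\in A_0$ meets exactly one block,
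since $w^*\cdot a=1$. This partitions $A_0$ into sets $A_b$. By (\ref{pack}),
each $i\in J_b$ is in the support of some $a\in A_b$.

Let $\Lambda_b\subset\RR^{J_b}$ be the space of those $w$ for which $w\cdot a$
has the same value $d_b(w)$ for all $a\in A_b$. It contains the restriction of
$w^*$. Put $r_b=\dim\Lambda_b-1$. The direct sum of the $\ker d_b$ is the
orthogonal complement of the linear span of $F_0$, so
\begin{equation}\label{ranks}
\sum_br_b=\kappa-1 .
\end{equation}
Call a block \emph{quadratic} if all $a\in A_b$ are supported in $J_b$ and
satisfy $\nu(a)=2$.

\begin{lem}\label{structure}
Let $(k,\beta)$ have excess zero.
\begin{itemize}
\item[(i)] One has $z\cdot a=m$ on $A_0$, $V\subset J$, and $k_i=0$ for $i\notin J$.
\item[(ii)] The restriction of $k$ to any block $J_b$ lies in $\Lambda_b$. Either
$J_b\cap V=\emptyset$ and $d_b(k)=m$, or $J_b\subset V$ and $d_b(k)=m-1$. In the
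second case all $a\in A_b$ are supported in $J_b$.
\item[(iii)] One has $k\cdot a\geq m$ for all $a\in A\setminus A_0$.
\end{itemize}
\end{lem}
\begin{proof}
By (\ref{excess}), $\beta=\one_V$ and $\nu(z)=\sigma m$. Taking the inner product
of (\ref{pack}) with $z$ gives $z\cdot a=m$ on $A_0$ and $z_i=0$ off $J$, whence
(i). If $\beta=0$, the other statements follow at once. Let $\beta\neq0$.

Take $a\in A_0$. If its support misses $V$, then $k\cdot a=m$. Otherwise $k\cdot
a<m$, so that $k\cdot a=m-1$, $a\in\tau(k)$, and $a$ is supported in $V$. As
blocks are connected, this proves (ii).

Now (\ref{pack}) gives $\one_V=\sum_{a\in A_0\cap\tau(k)}\gamma_aa$. Since
$\one_V\in\cB(\tau(k))$, we also have $\one_V=\sum_{a\in A\cap\tau(k)}\gamma'_aa$
with all $\gamma_a'>0$. Taking inner products with $u$ and with $w^*$, we get
$\sum\gamma'_a=\sum\gamma_a=\sum\gamma'_a\,w^*\cdot a$. Hence $A\cap\tau(k)\subset
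A_0$, which is (iii).
\end{proof}

\begin{lem}\label{blocks}
Put $\mu=m+1-3\iota$ and suppose that $\mu\geq1$. If $J_b$ is not quadratic, the
extremal $k$ have at most $\mu^{r_b}$ different restrictions to $J_b$.
\end{lem}
\begin{proof}
We may suppose that an extremal $k$ exists. Write $d=d_b$.

First let some $a\in A_b$ not be supported in $J_b$. Then
$J\neq\{1,\ldots,n\}$, so Lemma \ref{structure} gives $\iota=0$ and $d(k)=m$. The
restriction of $k$ is then determined by $r_b$ fixed coordinates, each of which
lies in $\{0,\ldots,m\}$.

In the remaining case all $a\in A_b$ are supported in $J_b$, and one of them has
$\nu(a)\geq3$. Call a coordinate \emph{short} if it occurs in some $a\in A_b$ with
$\nu(a)\geq3$. For extremal $k$ a short coordinate lies in $[\iota,m-2\iota]$, so
it takes at most $\mu$ values. An element $e_i+e_j$ of $A_b$ gives the relation
$w_i+w_j=d$ on $\Lambda_b$. By connectedness, $d$ and the short coordinates
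therefore span the dual of $\Lambda_b$. So it suffices to find $s+1$ independent
linear forms on $\Lambda_b$, one of them $d$, which jointly take at most $\mu^s$
values on the extremal $k$.

An element of $A_b$ of degree $t\geq3$ gives $d=\ell_1+\cdots+\ell_t$, where the
$\ell_i$ are coordinates, possibly repeated. There are three cases.

1. Some $\ell_i$ equals $\theta d$ with $\theta\in\RR$. Evaluation at $w^*$ shows
that $0<\theta<1$, so $\theta m$ and $\theta(m-1)$ are not both integers. Thus
$d$ takes only one value, and $s=0$ works.

2. The $\ell_i$ span a space of dimension at least $3$. We may suppose
$d,\ell_1,\ell_2$ independent. The integers $\ell_1,\ell_2,d-\ell_1-\ell_2$ are at
least $\iota$ and have sum $m$ or $m-1$. There are
$\binom{\mu+1}2+\binom\mu2=\mu^2$ such triples.

3. Neither of these holds. Then the restrictions of the $\ell_i$ to $\ker d$ are
nonzero multiples of one form. Since $t\geq3$, two of them, say those of $\ell_1$
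and $\ell_2$, are positive multiples of each other. So $\ell_1+\ell_2$ is
independent of $d$, and for fixed $d$ its distinct values on integer points differ
by at least $2$. For extremal $k$ it lies in $[2\iota,d-\iota]$. The number of
values of $(d,\ell_1+\ell_2)$ is therefore at most
$\lfloor(\mu-1)/2\rfloor+\lfloor(\mu-2)/2\rfloor+2=\mu$.
\end{proof}

The last lemma of this section is for Theorem \ref{mt2}. For $m\geq2$ put
$$
\rho(t)=(t-m)_++\frac{(-t)_+}{m-1}.
$$

\begin{lem}\label{count}
Let $m\geq2$ and $s\in\RR$. Consider a family of triples
$(j,\xi,\eps)\in\ZZ\times\ZZ^n\times\RR$ for which the
$(j,\xi\bmod\ZZ\one)$ are pairwise distinct, and
$$
\eps\geq\sum_i\rho(\xi_i),\qquad s-n/2\leq j\leq s+\eps .
$$
Then $\sum q^{-\eps}\leq10\,(10m)^{n-1}$.
\end{lem}
\begin{proof}
We have $q^{-\eps}\leq2^{-(j-s)_+/2}\prod_i2^{-\rho(\xi_i)/2}$. The first factor,
summed over the integers $j\geq s-n/2$, gives at most
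$n/2+1+(1-2^{-1/2})^{-1}\leq(n+9)/2$.

On a line $\xi+\RR\one$, the convex piecewise linear function $\sum\rho(\xi_i)$
attains its minimum at a point with a coordinate in $\{0,m\}$. Moreover
$$
\sum_{t\in\ZZ}2^{-\rho(t)/2}\leq m+1+\frac1{\sqrt2-1}+\frac{2(m-1)}{\log2}\leq4.2\,m .
$$
So for each $j$ the second factors add up to at most $2n(4.2\,m)^{n-1}$. Finally,
$n(n+9)\,4.2^{n-1}\leq10^n$.
\end{proof}

\section{A variant of a result by Katz}

This section is needed for Theorem \ref{mt3} only. Its first lemma is a weighted
form, in every characteristic, of the estimates of \cite{Katz} and of
\cite[Section 7]{C2}.

\begin{lem}\label{katz}
Let $v\in\ZZ_{>0}^r$ and let $d\geq1$ be an integer. Let
$h\in\FF_q[x_1,\ldots,x_r]$ have degree at most $L$ and $v$-degree at most $d$.
Let $H$ be its part of $v$-degree $d$, possibly zero, and let $s=\dim\Crit(H)$.
Then
$$
\Big|\sum_{x\in\FF_q^r}\varphi(h(x))\Big|\leq(4L+5)^rq^{(r+s)/2}.
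$$
\end{lem}
\begin{proof}
The $L$-function of the sum has at most $(4L+5)^r$ zeros and poles \cite{Bo}. By
\cite{De} and Poincar\'e duality, it is enough to show that
$H^a(\AA^r,\cL_\varphi(h))=0$ for $a<r-s$ and all nontrivial $\varphi$. Here
$\cL_\varphi$ is the Artin - Schreier sheaf and we work over $\overline\FF_q$.

Let $j$ be the inclusion of $U=\AA^r\times\GG_m$ in $\AA^{r+1}$, with coordinates
$(x,t)$, and let $i$ be the inclusion of $\{t=0\}$. Write
$h(t^{-v_1}x_1,\ldots,t^{-v_r}x_r)=G(x,t)/t^d$, so that $G(x,0)=H(x)$. Put
$\cG=\cL_\varphi(G/t^d)$ on $U$ and $\cQ=i^*Rj_*\cG$.

The pullback of $j_!\cG$ under $\AA^1\times\AA^{r+1}\to\AA^{r+1}$,
$(c,x,t)\mapsto((c^{v_i}x_i)_i,ct)$, is the external product of $j_!\cG$ with the
extension by zero of the constant sheaf on $\GG_m$. By the K\"unneth formula it has
no cohomology. Restricting to $c=1$, we find $R\Gamma(\AA^{r+1},j_!\cG)=0$. Hence
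$R\Gamma(U,\cG)=R\Gamma(\AA^r,\cQ)$. This complex has
$R\Gamma(\AA^r,\cL_\varphi(h))$ as a direct summand, because $\cG$ is the
pullback of $\cL_\varphi(h)$ under a map $U\to\AA^r$ with the section $t=1$.

The extension by zero of $\cL_\varphi(bb')$ to $\AA^1_b\times{\mathbb P}^1_{b'}$
is universally locally acyclic over ${\mathbb P}^1$ \cite[(1.3.1.2)]{La}. So the
nearby cycles of $\cL_\varphi(b/t^d)$ along $t=0$ vanish, and hence so does its
derived direct image there. The map $(G,t):\AA^{r+1}\to\AA^2$ is smooth at
$(x,0)$ for $x\notin\Crit(H)$. By smooth base change, $\cQ$ is supported on
$\Crit(H)$.

As $j$ is affine, $j_!\cG[r+1]$ and $Rj_*\cG[r+1]$ are perverse \cite{BBD}. Thus
$\cQ[r]$ lies in perverse degrees $\geq0$. Its support has dimension at most $s$,
so the cohomology sheaves of $\cQ$ vanish in degrees below $r-s$.
\end{proof}

In the next statement the constant involves neither the weights nor the degree
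of $h$.

\begin{prop}\label{free}
There is $C=C(n)$ with the following property. Let $h\in\FF_q[x_1,\ldots,x_n]$
and $u\in\RR_{>0}^n$, and let $h_0$ be the part of $h$ of highest $u$-degree.
Suppose that $h_0$ is nonconstant of degree at most $D$, where $D\geq2$ is an
integer and $D^n<p$. If $\dim\Crit(h_0)\leq n-c$, then
$$
|E(h)|\leq D^Cq^{-c/2}.
$$
\end{prop}
\begin{proof}
\emph{Step 1: separating the variables.} Scale $u$ so that $h_0$ has $u$-degree
$1$. Put $\alpha=n^2+n+3$ and $L_j=D^{\alpha^j}$. One of the intervals
$[1/L_{j+1},1/L_j)$ with $0\leq j\leq n$ contains no $u_i$. Put $L=L_j$ for such a
$j$. Let $x'$ consist of the $r$ variables with $u_i\geq1/L$, and $x''$ of the
others, which have $u_i<L^{-\alpha}$. Then $r\geq1$, and $h$ has degree at most
$L$ in $x'$.

Minimize $\eta\geq0$ over the $(v,\eta)\in\RR^{r+1}$ such that $Lv_i\geq1$ for all
$i$, $v\cdot b\leq1$ for all $x'$-exponents $b$ of $h$, and $v\cdot b+\eta\geq1$
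for those of $h_0$. The restriction of $u$ shows that the minimum is at most
$DL^{-\alpha}$, which is less than $1/((n+1)!\,L^{n+1})$. The minimum is attained
at a vertex, so it is zero by Cramer's rule. We obtain $v\in\QQ_{>0}^r$ for which
$h$ has $v$-degree $1$ and $h_0$ is $v$-homogeneous of degree $1$. Let $H(x',x'')$
be the part of $h$ of $v$-degree $1$. Its part of highest $u$-degree is $h_0$.

\emph{Step 2: reduction to a colength.} Let $\FF=\overline\FF_q$ and
$R=\lceil\sqrt q\,\rceil$. For $\zeta\in\FF_q^{n-r}$ let $s(\zeta)$ be the
dimension of $\Crit(H(\cdot,\zeta))$. This locus is a weighted cone, so if it is
nonempty it has dimension $s(\zeta)$ at the origin. A Noetherian local ring of
dimension $s$ has length at least $\binom{R+s-1}s\geq R^s/s!$ modulo the $R$-th
power of its maximal ideal. By the Chinese remainder theorem,
$$
\sum_\zeta q^{s(\zeta)/2}\leq
n!\,\dim\FF[x]\big/\big(\partial H/\partial x'_i,\ (x'_i)^R,\ (x''_l)^q-x''_l\big)_{i,l}.
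$$
Let $\mathfrak a$ be the ideal generated by the $\partial h_0/\partial x'_i$, and
fix a monomial order. Pass to the parts of highest $u$-degree, and then to initial
monomials. This bounds the last dimension by the number $M$ of monomials outside
${\rm in}(\mathfrak a)$ with $x'$-exponents below $R$ and $x''$-exponents below
$q$. Lemma \ref{katz}, applied for each $\zeta$, gives
\begin{equation}\label{colength}
|E(h)|\leq n!\,(4L+5)^nq^{r/2-n}M .
\end{equation}

\emph{Step 3: a dimension estimate.} Let $Y$ be an irreducible component of the
zero locus of $\mathfrak a$, and $Z$ its projection to the $x''$-space. We claim
that
\begin{equation}\label{dims}
\dim Y+\dim Z\leq2n-r-c .
\end{equation}
Since $Y$ is stable under the $v$-weighted scaling of $x'$, the set $Z$ is closed
and $\{0\}\times Z\subset Y$.

The equations $v\cdot b=1$, for the $x'$-exponents $b$ of $h_0$, have a solution
whose denominators divide a nonzero minor of size at most $D^n<p$. Euler's identity
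for this solution gives $h_0\in\mathfrak a$.

Next, $\FF(Y)/\FF(Z)$ is separable. Otherwise the geometric generic fibre of $Y\to
Z$ would have length at least $p$ at its generic points. But it is a closed
subscheme, supported on a union of irreducible components, of a scheme defined in
$\AA^r$ by equations of degree less than $D$. B\'ezout's theorem bounds these
lengths by $D^r<p$.

Hence a vector field $\theta$ in the variables $x''$ which is tangent to $Z$
extends to a derivation of $\FF(Y)$. Apply this derivation to $h_0|_Y=0$. As the
$\partial h_0/\partial x'_i$ vanish on $Y$, we get $\theta h_0=0$ on $Y$. So if
$\zeta$ is a smooth point of $Z$, then $Y\cap\Crit(h_0)$ is cut out in $Y$, near
$(0,\zeta)$, by $n-r-\dim Z$ equations. It contains $(0,\zeta)$, because
$h_0(0,x'')=0$. Therefore $n-c\geq\dim Y-(n-r-\dim Z)$, which is (\ref{dims}).

\emph{Step 4: counting monomials.} By Dub\'e \cite{Du}, ${\rm in}(\mathfrak a)$
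is generated in degree at most $B=\lceil2(D^2/2+D)^{2^{n-1}}\rceil$. Take a
monomial outside ${\rm in}(\mathfrak a)$, and let $X$ be the set of variables
having exponent at least $B$ in it. No monomial in $X$ lies in ${\rm
in}(\mathfrak a)$, so $\mathfrak a\cap\FF[X]=0$. Thus $X$ is algebraically
independent on some component $Y$. If $X$ contains $a'$ variables from $x'$ and
$a''$ from $x''$, then $a'+a''\leq\dim Y$ and $a''\leq\dim Z$. By (\ref{dims}),
each $X$ accounts for at most $B^nR^{a'}q^{a''}\leq(2B)^nq^{n-(r+c)/2}$ monomials.
So $M\leq(4B)^nq^{n-(r+c)/2}$, and (\ref{colength}) finishes the proof.
\end{proof}

\begin{prop}\label{unif}
There is $c'_n$, depending only on $n$, such that every nondegenerate
quasi-homogeneous $h\in\FF_q[x_1,\ldots,x_n]$ satisfies
$$
|E^\times(h)|\leq c_n'\,q^{\eps_p-\sigma(h)}.
$$
\end{prop}
\begin{proof}
For $I\subset\{1,\ldots,n\}$, let $h_I$ be obtained from $h$ by putting $x_i=0$
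for $i\in I$. It is zero, or nondegenerate and quasi-homogeneous. With
$\sigma(0)=0$ we have $\sigma(h_I)\geq\sigma(h)-\#I$, as one sees by giving weight
$1$ to the variables in $I$. Also $E^\times(h)=\sum_I(-q)^{-\#I}E(h_I)$. So it is
enough to prove the bound for $E(h)$.

Write $\sigma=\sigma(h)$ and $c=\lceil2(\sigma-\eps_p-1/\log q)\rceil$. If
$c\leq0$ the trivial bound suffices, so let $c\geq1$. Then $\eps_p<n$, that is,
$p^{1/n}>2$. Put $\eta=\sigma-(c-1)/2$, so that $\eta>\eps_p+1/\log q$. Let $D$ be
the least integer $\geq2$ with $n/D<\eta$. Then $D\leq n/\eta+2$. Moreover
$D^n<p$, because the largest integer below $p^{1/n}$ is at least $2$ and at least
$n/\eps_p$.

Maximize $\sum_a t_a(1-\nu(a)/D)$ over the families $t_a\geq0$, indexed by
$\Supp(h)$, with $\sum t_aa\leq\one$. By (\ref{pack}) the maximum is at least
$\sigma-n/D>(c-1)/2\geq0$. Linear programming duality gives $w\geq\one/D$ with
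$w\cdot a\geq1$ on $\Supp(h)$, and with equality wherever the optimal $t_a$ is
positive. Let $\tau$ be the compact face on which $w\cdot a=1$. Then $h_\tau$ has
degree at most $D$, and $\sigma(h_\tau)\geq\sum t_a>(c-1)/2$. By Lemma \ref{CN},
$\dim\Crit(h_\tau)\leq n-c$.

Let $u$ be a weight vector of $h$. For $t$ large, $tu-w$ is positive and $h_\tau$
is the part of $h$ of highest degree for it. Proposition \ref{free} gives
$$
|E(h)|\leq(n/\eta+2)^Cq^{-c/2}.
$$
If $\eta\geq1/4$, this is at most $e(4n+2)^Cq^{\eps_p-\sigma}$. If $\eta<1/4$,
then $c/2>\sigma+1/4$, and it is at most $(n\log q+2)^Cq^{-1/4}q^{-\sigma}$. The
factor $(n\log q+2)^Cq^{-1/4}$ is bounded in terms of $n$.
\end{proof}

\section{Proofs of the main theorems}

We first dispose of the easy cases. The exponent of a linear term is a vertex of
the Newton polyhedron, so its coefficient is a unit. Integration over the
corresponding variable then gives $S_f(y)=0$ for $m\geq1$, and $T_g(y)=0$ for
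$m\geq2$. Further, $|T_g(y)|\leq q^{-n}\leq|y|^{-\sigma}$ if $m=1$, or if $m=2$
and there is no linear term. So we suppose from now on that there is no linear
term, and that $m\geq3$ in the local case.

\begin{proof}[Proof of Theorem \ref{mt1}]
Put $X=\cO$ in the global case and $X=\cM$ in the local case. Let $J'$ be the
union of the quadratic blocks, $n'=\#J'$, and $A'$ the union of the corresponding
$A_b$. Write $x=(x',x'')$, where $x'$ consists of the variables in $J'$, and split
$k$ and $z$ in the same way. Then $g_{F_0}=Q(x')+g''(x'')$, where $Q$ is a
quadratic form with support $A'$. By (\ref{pack}),
\begin{equation}\label{quad}
\sum_{a\in A'}\gamma_aa=\one_{J'},\qquad\sum_{a\in A'}\gamma_a=n'/2 .
\end{equation}

Let $\cR$ be the set of all $k''$ with $k$ extremal. By Lemmas \ref{structure}
and \ref{blocks} and by (\ref{ranks}), $\#\cR\leq\mu^{\kappa-1}$, where
$\mu=m+1-3\iota$. Put
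$$
U=\{x\in X^n\mid\ord(x^a)\geq m\mbox{ for all }a\in A\setminus A_0\}.
$$
Up to measure zero, $\{x\in U\mid\ord x''\in\cR\}$ is a union of sets $\{\ord
x=k\}$. By Lemma \ref{structure}(iii) all extremal $k$ occur. In view of Lemma
\ref{tail} and of $m\leq3\mu$, it is enough to show, for each extremal $k$, that
\begin{equation}\label{goal}
\Big|\int_{x\in U,\ \ord x''=k''}\psi(yg(x))|dx|\Big|\leq(1-q^{-\delta})^{-n}q^{-\sigma m}.
\end{equation}
On $U$ we have $\psi(yg)=\psi(yQ)\psi(yg'')$, and the condition $x\in U$ involves
$x''$ only through $k''$. So the integral equals $I'I''$, where
$$
I'=\int_{\{x'\mid(x',x_0'')\in U\}}\psi(yQ(x'))|dx'|,\qquad
I''=\int_{\ord x''=k''}\psi(yg''(x''))|dx''|,
$$
and $x_0''$ is any point of order $k''$.

By Lemma \ref{structure}, each exponent $a$ of $g''$ has $k\cdot a\in\{m-1,m\}$.
The terms with $k\cdot a=m-1$, if there are any, make up $g_\tau$ for the compact
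face $\tau=\tau(k)\cap\{a\mid a_{J'}=0\}$, and $V(\tau)=V\setminus J'$. Proposition
\ref{hodge} gives $|I''|\leq(1-q^{-\delta})^{-n}q^{-\nu(z'')}$. If there are no
such terms, then $z''=k''$ and this bound is trivial. By (\ref{quad}) and Lemma
\ref{structure}(i), $\nu(z')=mn'/2$, so $\nu(z'')=\sigma m-mn'/2$. Hence
(\ref{goal}) will follow from
\begin{equation}\label{morse}
|I'|\leq q^{-mn'/2}.
\end{equation}

We may suppose that $n'>0$. The integral of $\psi(ycx^a)$ over $c\in\cO$ is $1$
if $\ord(x^a)\geq m$, and $0$ otherwise. So $I'$ is the average, over all choices
of $c_a\in\cO$, of
$$
I'_c=\int_{X^{n'}}\psi(yG_c(x',x''_0))|dx'|,\qquad
G_c=Q+\sum_{a\in A\setminus A_0}c_ax^a .
$$
Let $H_c$ be the Hessian matrix of $G_c$ in $x'$ at $x=0$. We claim that it is
invertible over $\cO$. The form $\bar Q$ is the part of $\bar g$ on the compact
face $F_0\cap\RR^{J'}$, and $\sigma(\bar Q)\geq n'/2$ by (\ref{quad}). By Lemma
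\ref{CN}, $\det H_0$ is a unit. The $(i,j)$ entry of $H_c$ vanishes if
$w_i^*+w_j^*<1$, and equals that of $H_0$ if $w^*_i+w^*_j=1$. By (\ref{quad}),
$2\sum_{i\in J'}w_i^*=n'$. So every nonzero term in the expansion of $\det H_c$
uses only entries with $w_i^*+w_j^*=1$. Thus $\det H_c=\det H_0$, and the claim
follows.

Write $G_c(x'+t,x'')-G_c(x',x'')=t\cdot\Gamma(x',t,x'')$, where $\Gamma$ is a
polynomial map over $\cO$. It has no constant term, and its linear part in $x'$ is
$H_cx'$. For fixed $t$ and $x''$ with coordinates in $X$, the map
$x'\mapsto\Gamma$ is a measure preserving bijection of $X^{n'}$. In the local case
this is Hensel's lemma. In the global case we can take the components of $\Gamma$
quasi-homogeneous, giving $t_i$ the weight of $x'_i$. Then $(\Gamma,t,x'')$ is a
polynomial automorphism over $\cO$ by the graded Nakayama lemma. In both cases
$$
|I'_c|^2=\int_{X^{n'}\times X^{n'}}\psi(y\,t\cdot s)\,|dt|\,|ds|\leq q^{-mn'} .
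$$
This proves (\ref{morse}), and with it (\ref{a1}) and (\ref{a2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
Put $\Sigma=10\,(10m)^{n-1}$. For the $k$ with $N(k)\geq m$, apply Lemma
\ref{count} with $s=\sigma m$ to the triples $(\nu(k),k,\nu(k)-\sigma m)$. Its
hypotheses hold by (\ref{trunc}). These $k$ contribute at most $\Sigma q^{-\sigma
m}$. It remains to show that the $k$ with $N(k)=m-1$ contribute at most $2\Sigma
q^{-\sigma m}$.

If $q^\sigma<2$, use $|I(k)|\leq q^{-\nu(k)}$ and apply Lemma \ref{count} with
$s=\sigma(m-1)$ to the triples $(\nu(k),k,\nu(k)-s)$. The contribution is at most
$\Sigma q^{-\sigma(m-1)}\leq2\Sigma q^{-\sigma m}$.

Now let $q^\sigma\geq2$. By (\ref{major}) we must show that $\sum
q^{-\eps}\leq2\Sigma$, where the sum is over the pairs with $\beta\neq0$. To such
a pair attach the triple
$$
(j,\xi,\eps)=(\nu(k),\ k-\beta,\ \eps(k,\beta)).
$$
Since $k\geq\one$, we can use $u=k/(m-1)$ in (\ref{excess}). Together with
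(\ref{trunc}) this gives
$$
\eps\geq\sum_i(k_i-m)_++\sum_i\frac{(\beta_i-1)_+}{m-1}\geq\sum_i\rho(\xi_i).
$$
Also $\sigma m-n/2\leq\sigma(m-1)\leq j\leq\sigma m+\eps$.

Suppose that two such pairs $(k,\beta)$ and $(\tilde k,\tilde\beta)$ have the same
$j$ and the same $\xi\bmod\ZZ\one$, say $k-\tilde k=\beta-\tilde\beta+t\one$. For
$a\in\tau(k)$ we have $k\cdot a=m-1\leq\tilde k\cdot a$. Hence
$k\cdot\beta\leq\tilde k\cdot\beta$, and likewise $\tilde k\cdot\tilde\beta\leq
k\cdot\tilde\beta$. Since $\nu(k-\tilde k)=0$, we obtain
$$
\|k-\tilde k\|^2=(k-\tilde k)\cdot(\beta-\tilde\beta)\leq0 .
$$
So $k=\tilde k$ and $\tilde\beta=\beta+t\one$, and the two excesses differ by
$|t|\,\nu(k)/(m-1)\geq|t|\sigma$.

Among the pairs with given $(j,\xi\bmod\ZZ\one)$, the sum of $q^{-\eps}$ is
therefore at most $(1-q^{-\sigma})^{-1}\leq2$ times its largest term. Lemma
\ref{count}, with $s=\sigma m$, bounds the sum of these largest terms by $\Sigma$.
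\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}]
Let $N(k)=m-1$.  If $w\in\RR^n_+$ satisfies $w\cdot a\geq1$ on $\tau(k)$, then
$N(k+w)\geq m$. Hence $\nu(k)+\sigma(\bar f_{\tau(k)})\geq\sigma m$, which is
\cite[Theorem 4.1]{C1}. Propositions \ref{DS} and \ref{unif} now give, for every
$k\in\NN^n$,
$$
|I(k)|\leq\max(1,c'_n)\,q^{\eps_p}\,q^{-\max(\sigma m,\,\nu(k))}.
$$
Moreover $I(k)=0$ unless $\nu(k)\geq\sigma(m-1)\geq\sigma m-n$. At most
$(j+1)^{n-1}$ vectors $k$ have $\nu(k)=j$. Therefore
$$
|S_f(y)|\leq\max(1,c_n')\,q^{\eps_p-\sigma m}
\sum_{j\geq(\sigma m-n)_+}(j+1)^{n-1}2^{-(j-\sigma m)_+}.
$$
As $\sigma\leq n$, the last sum is at most $m^{n-1}$ times a constant depending
only on $n$.
\end{proof}

\end{document}
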